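# The $n^{1/4}$ central limit theorem for local time: all test functions, rough coefficients and sticky thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let $X$ be a one-dimensional diffusion with local time $L$ at a threshold, which we place at $0$. Put $X^n_t=\sqrt n\,X_{t/n}$ and
$$Z^n_t(f,c)=n^{1/4}\Big(n^{-1/2}\sum_{1\le k<\lfloor nt\rfloor}f(X^n_k,X^n_{k+1})-cL_t\Big).$$
We study the convergence
$$Z^n(f,c)\longrightarrow \sqrt K\,B_{L}\quad\text{stably in law in }D[0,\infty),\tag{1}$$
where $K\ge0$ is a constant and $B$ is a Brownian motion independent of $X$.

Let $\mathcal I_\gamma$ be the class of $f$ with $|f(x,y)|\le \bar f(x)e^{C|x-y|}$, where $\bar f$ is bounded and $\int|x|^\gamma\bar f\,dx<\infty$. We omit the term $k=0$ from $Z^n$ because it depends on the values of $f$ on a null set. For $f\in\mathcal I_\gamma$ it contributes $O_P(n^{-1/4})$, by Lemma 4(a).

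**Known results.**

- Borodin [B] obtained limit theorems of this type for Brownian motion, and Jacod [J2] for diffusions with regular coefficients.
- Mazzonetto [M, Theorem 1] proved (1) for oscillating-skew Brownian motion (OSBM) and $f\in\mathcal I_\gamma$ with $\gamma>3$. For piecewise $C^1$ diffusion coefficients she treats the number of crossings and leaves general $f$ open. Robert [R] treats particular kernel statistics for piecewise $C^1$ coefficients.
- At a sticky threshold, Anagnostakis and Mazzonetto [AM1, AM2] prove consistency. They state the rate of convergence, for the local time and for the stickiness estimators, as an open question.
- For centred functions of one variable of a Harris chain, Chen [C] and Jung, Owada and Samorodnitsky [JOS] give sufficient conditions for weak convergence to a limit of the same form.

**New results.**

1. For OSBM we characterise all Borel functions $f$ for which (1) holds (Theorem 1). In particular, $\gamma>3$ improves to $\gamma\ge1/2$, and $1/2$ is optimal.
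2. We prove (1) for general $f$ and for measurable coefficients that are within $o(|x|^{1/2})$ of their one-sided limits at $0$ (Theorem 2). This modulus is optimal. With an $n$-dependent centring constant, no modulus is needed.
3. Theorem 2 includes sticky thresholds. It answers the question of [AM1, AM2] at the scale $\sqrt n$ and gives the limit law of the stickiness estimators (Corollary 3).

We consider only the spatial scale $\sqrt n$, as in [M].

The proof uses a martingale approximation in the spirit of Kipnis and Varadhan [KV]. We combine the Itô–Tanaka corrector of Papanicolaou, Stroock and Varadhan [PSV] with a bounded spectral multiplier that accounts for the sampling; see [AC] for a related use of spectral calculus. We also use exponential weights [CT] and, for necessity, regeneration as in [N, C].

## 2. Setting and results

Let $a,\rho$ be Borel functions and let $\theta\ge0$. We assume:

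**(H)** $\Lambda^{-1}\le a,\rho\le\Lambda$ for some $\Lambda$, and the limits $a_\pm=a(0\pm)$ and $\rho_\pm=\rho(0\pm)$ exist.

Let $X$ be the diffusion started at $x_0$ with scale function and speed measure
$$s(x)=\int_0^x\frac{dz}{a(z)},\qquad m=\rho\,dx+\theta\delta_0 .$$
Thus $Y=s(X)$ is a Brownian motion with local times $\ell$, time-changed by the inverse of $u\mapsto\int\ell_u^{s(x)}m(dx)$. Let $L^x_t$ be the jointly continuous local time of $Y$ at $s(x)$, and put $L=L^0$. Then
$$\int_0^tv(X_u)\,du=\int v(x)L^x_t\,m(dx),\qquad d\langle Y\rangle_t=\frac{1_{\{X_t\ne0\}}}{(a\rho)(X_t)}\,dt.\tag{2}$$

For $|\beta|<1$, the system
$$dX=1_{\{X\neq0\}}\big(b(X)\,dt+\sigma(X)\,dW\big)+\beta\,dL,\qquad 1_{\{X=0\}}dt=\theta\,dL\tag{3}$$
corresponds to $a(x)=(1+\beta\operatorname{sgn}x)\exp\int_0^x2b/\sigma^2$ and $\rho=a/\sigma^2$. Here $L$ is the symmetric local time of $X$. OSBM is the case where $\theta=0$ and $a,\rho$ are constant on each open half-line.

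The reflected case $|\beta|=1$ reduces to this setting. There $X$ has the law of $\beta|\tilde X|$, where $\tilde X$ has even $a,\rho$ and the same symmetric local time. One applies the results to $\tilde X$ and $f(\beta|x|,\beta|y|)$.

**Rescaling.** The process $X^n$ has coefficients $a_n=a(\cdot/\sqrt n)$, $\rho_n=\rho(\cdot/\sqrt n)$, $\theta_n=\theta\sqrt n$, and local times $\sqrt nL^{x/\sqrt n}_{t/n}$. Write $s_n$, $m_n$ and $P^n_t=e^{-tA_n}$ for its scale, speed measure and semigroup. Let $\Pi_n$ be the restriction of $m_n(dx)P^n_1(x,dy)$ to $\mathbb R^2\setminus\{(0,0)\}$.

**Limit objects.** Let $a_\infty,\rho_\infty$ be the step functions with values $a_\pm,\rho_\pm$. Put $\mu=\rho_\infty dx$ and $\sigma_\infty^2=a_\infty/\rho_\infty$. Let $P_t=e^{-tA}$ be the semigroup on $L^2(\mu)$ of the OSBM with these coefficients, *killed at $0$ if $\theta>0$*.

Let $H=1-P_11$. Thus $H=0$ if $\theta=0$, and $H(x)=2\Phi(-|x|/\sigma_\infty(x))$ if $\theta>0$, where $\Phi$ is the standard normal distribution function. Set
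$$\Pi(dx,dy)=\mu(dx)P_1(x,dy)+H(x)\mu(dx)\delta_0(dy)+\delta_0(dx)H(y)\mu(dy).$$
Given $f$, define for $x\ne0$
$$F(x)=\int f(x,y)P_1(x,dy)+H(x)f(x,0),\qquad T(x)=\begin{cases}\int_x^\infty F\,d\mu,&x>0,\\-\int_{-\infty}^xF\,d\mu,&x<0.\end{cases}\tag{4}$$
The function
$$\psi(z)=\frac1{1-e^{-z}}-\frac1z$$
extends continuously to $[0,\infty]$, with values in $[\frac12,1]$. Write $\nabla w(x,y)=w(y)-w(x)$, and put
$$h=\psi(A)F\ \ (\text{with }h(0)=0),\qquad U(x)=\int_0^x\frac{T}{a_\infty}\,dz,\qquad g=f+\nabla(h+2U).$$
The asymptotic variance will be
$$K=\begin{cases}\mathsf E_\mu\big[(g(X_0,X_1)-cL_1)^2\big],&\theta=0,\\ \int g^2\,d\Pi,&\theta>0,\end{cases}\tag{5}$$
where $\mathsf E_\mu$ refers to the limiting OSBM with initial measure $\mu$.

### All test functions for OSBM

Call $(f,c)$ **admissible** if $f\in L^2(\Pi)$ and some $T\in L^2(dx)$ satisfies $T'=c\delta_0-F\mu$ as distributions. Such a $T$ is in $H^1$ on each half-line, so it vanishes at $\pm\infty$. Hence admissibility means that $f\in L^2(\Pi)$, that the improper integrals in (4) converge and define $T\in L^2$, and that $c=\int F\,d\mu$.

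Call a Borel function $w$ **negligible** if, for every $\varepsilon>0$,
$$u\cdot\operatorname{Leb}\{|x|\le u:\ w(x)^2>\varepsilon u\}\to0\qquad(u\to\infty).$$

**Theorem 1.** *Let $X$ be an OSBM, $f:\mathbb R^2\to\mathbb R$ any Borel function, and $c\in\mathbb R$. The following are equivalent.*

- *(a) For $x_0=0$, (1) holds with some $K$.*
- *(b) For every $x_0$, (1) holds with some $K$.*
- *(c) $f=f_0+\nabla w$ a.e., with $(f_0,c)$ admissible and $w$ negligible.*

*Then $K$ is given by (5) applied to $f_0$. If $f$ is in $L^2(\Pi)$, or is nonnegative, or symmetric, or a function of one variable, these conditions are also equivalent to each of the following.*

- *(d) $(f,c)$ is admissible.*
- *(e) For $x_0=0$, $\sup_{t\le1}|Z^n_t(f,c)|$ is bounded in probability.*

### General diffusions

Let $\eta=dx$ if $\theta=0$, and $\eta=dx+\delta_0$ if $\theta>0$. Put $\bar\Pi=e^{-\kappa|x-y|}\eta(dx)\eta(dy)$. We assume:

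**(K)** For some $\kappa\geq 1$, $\int\big(f^2+(1+|x|)^{1/2}|f|\big)\,d\bar\Pi<\infty$. If $\theta>0$, also $f(0,0)=0$.

Every $f\in\mathcal I_{1/2}$ satisfies this integrability condition.

**Theorem 2.** *Assume (H) and (K). Put $c_n=\int f\,d\Pi_n$ and $c=\int f\,d\Pi$.*

*(i) We have $c_n\to c$, and $Z^n(f,c_n)\to\sqrt K B_L$ stably, with $K<\infty$ given by (5).*

*(ii) If moreover*
$$|a-a_\infty|(x)+|\rho-\rho_\infty|(x)=o(|x|^{1/2})\qquad(x\to0),\tag{6}$$
*then $c_n-c=o(n^{-1/4})$, so (1) holds. Under (6), the convergence (1) remains true if the bounds in (H) hold only locally and $X$ does not explode.*

For (3), condition (6) holds if $b\in L^2_{\rm loc}$ and $\sigma(x)=\sigma(0\pm)+o(|x|^{1/2})$ as $x\to0\pm$. No continuity is required elsewhere.

**Corollary 3.** *In Theorem 2(ii), let $\theta>0$ and $c\neq0$. With sums over $1\le k<\lfloor nt\rfloor$, put*
$$\hat\theta_n=\frac{c\sum_k1_{\{X_{k/n}=0\}}}{\sqrt n\sum_kf(X^n_k,X^n_{k+1})}.$$
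*On $\{L_t>0\}$, $n^{1/4}(\hat\theta_n-\theta)$ converges stably to $\theta|c|^{-1}\sqrt{K/L_t}\;\mathcal N$, with $\mathcal N$ an independent standard normal variable.*

For example, for sticky Brownian motion and $f=1_{\{xy\le0,\ (x,y)\ne(0,0)\}}$ we get $c=2\int H\,dx=4\sqrt{2/\pi}$. This is the constant in the law of large numbers of [AM2].

**Both exponents $1/2$ are sharp.**

- The function $f(x,y)=(1+|x|)^{-3/2}$ lies in $\mathcal I_\gamma$ for every $\gamma<1/2$, but $T\notin L^2$. By Theorem 1, even (e) fails, for every $c$.
- Take $a=1$, $\theta=0$, $\rho=1+\min(|x|,1)^{1/2}$ and $f=1_{[0,1]}(x)$. Then $c=1$ and $c_n=1+\frac23n^{-1/4}$. By Theorem 2(i), $Z^n(f,c)\to\sqrt KB_L+\frac23L$. So $o$ cannot be replaced by $O$ in (6).

## 3. Transition density estimates

We use these standard facts [IM, CF]. The operator $A_n$ is nonnegative and self-adjoint on $L^2(m_n)$, with form $\frac12\int a_n|u'|^2dx$ on $H^1(\mathbb R)$. The semigroup has a continuous symmetric density $p^n_t$ with respect to $m_n$.

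Let $r_n=dm_n/d\eta$, and put
$$\omega_n(x)=\sup_{z\ne0}\big(|a_n-a_\infty|+|\rho_n-\rho_\infty|\big)(z)\,e^{-|z-x|}.$$
These functions are uniformly bounded, tend to $0$ pointwise, and satisfy $\omega_n(x)\le e^{|x-y|}\omega_n(y)$. Constants $C$ never depend on $n$.

**Lemma 4.** *For every $\kappa\ge1$:*

- *(a) $p^n_t(x,y)\le Ct^{-1/2}e^{-\kappa|x-y|/\sqrt t}$.*
- *(b) $\Pi_n$ and $\Pi$ have densities $q_n,q\le Ce^{-\kappa|x-y|}$ with respect to $\eta\otimes\eta$, and*
$$|q_n-q|(x,y)\le C\big(\omega_n(x)+n^{-1/2}\big)e^{-\kappa|x-y|}.$$
- *(c) If $\theta=0$, then $p^n_t$ converges pointwise to the density $p_t$ of $P_t$ with respect to $\mu$.*

*Proof. Step 1: resolvent bounds.* Fix any coefficients $\Lambda^{-1}\le a,\rho\le\Lambda$ and any atom $\vartheta\ge0$. In this step constants depend only on $\Lambda$ and $\kappa$. On complex $H^1$ put
$$\mathcal E_\lambda(u,v)=\tfrac12\int au'v'\,dx+\lambda\int uv\rho\,dx+\lambda\vartheta\, u(0)v(0),$$
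$$N(u)=\|u'\|_2^2+|\lambda|\|u\|_2^2+|\lambda|\vartheta|u(0)|^2.$$
For $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$, we have $\operatorname{Re}\big(e^{-i(\arg\lambda)/2}\mathcal E_\lambda(u,\bar u)\big)\ge N(u)/C$. By Lax–Milgram there is a unique $G(\cdot,y)\in H^1$ with $\mathcal E_\lambda(G(\cdot,y),v)=v(y)$ for all $v$. The function $G=G_\lambda$ is the continuous symmetric resolvent kernel.

Let $\varphi=\min(\kappa|\cdot-y|,j)$ and $u=e^\varphi G(\cdot,y)$. Then $\overline{u(y)}=\mathcal E_\lambda(e^{-\varphi}u,e^\varphi\bar u)$. This differs from $\mathcal E_\lambda(u,\bar u)$ by at most
$$\Lambda\big(\kappa\|u'\|_2\|u\|_2+\kappa^2\|u\|_2^2\big)\le\Lambda\big(\kappa|\lambda|^{-1/2}+\kappa^2|\lambda|^{-1}\big)N(u).$$
So there is $R=R(\Lambda,\kappa)\ge1$ such that $N(u)\le C|u(y)|\le CN(u)^{1/2}$ for $|\lambda|\ge R$. Letting $j\to\infty$ gives
$$\int\big(|G|^2+|\partial_zG|^2\big)(z,y)\,e^{2\kappa|z-y|}dz\le C,\qquad|G(x,y)|\le Ce^{-\kappa|x-y|}.\tag{7}$$
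Taking $j=0$ and $y=0$ gives
$$\|G(\cdot,0)\|_{H^1}^2+\vartheta|G(0,0)|^2\le C|G(0,0)|.\tag{8}$$

Let $\Gamma$ be the upward-oriented boundary of $\{|\lambda|\ge R,\ |\arg\lambda|\le3\pi/4\}$. By the Dunford formula and continuity, the transition density equals
$$\frac1{2\pi i}\int_\Gamma e^{t\lambda}G_\lambda(x,y)\,d\lambda.\tag{9}$$
This proves (a) for $t=1$. Diffusive rescaling preserves the class of coefficients, so (a) holds for all $t$.

Below we enlarge $\kappa$, and with it $R$, when needed. Polynomial factors in $|\lambda|$ are harmless in (9).

*Step 2: perturbing the coefficients.* For $n\le\infty$, let $G^n$ be the kernel for $(a_n,\rho_n)$ without atom. Testing each defining equation against the other kernel gives
$$(G^n-G^\infty)(x,y)=\int\Big[\tfrac12(a_\infty-a_n)\,\partial_zG^n(z,x)\,\partial_zG^\infty(z,y)+\lambda(\rho_\infty-\rho_n)G^n(z,x)G^\infty(z,y)\Big]dz.$$
By Cauchy–Schwarz and (7) with $\kappa+1$,
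$$|G^n-G^\infty|(x,y)\le C|\lambda|\,\omega_n(x)e^{-\kappa|x-y|}.\tag{10}$$
Off the origin, $q_n(x,y)=r_n(x)r_n(y)p^n_1(x,y)$. Also $|\rho_n-\rho_\infty|(y)\le\omega_n(x)e^{|x-y|}$ for $y\neq0$. So (9) and (10) prove (b) and (c) when $\theta=0$.

*Step 3: adding the atom.* Let $\theta>0$, and put $\gamma_n=G^n(0,0)$. Testing against a fixed $v$ with $v(0)=1$ and using (8), we get
$$1\le C|\lambda|\,\|G^n(\cdot,0)\|_{H^1}\le C|\lambda||\gamma_n|^{1/2}.$$
Thus $|\gamma_n|^{-1}\le C|\lambda|^2$. Define
$$e_n=G^n(\cdot,0)/\gamma_n,\qquad D_n(x,y)=G^n(x,y)-\gamma_ne_n(x)e_n(y).$$
Let $\hat G^n$ be the kernel with atom $\theta_n$, and put $\hat\gamma_n=\hat G^n(0,0)$. By (8), $|\hat\gamma_n|\le C/\theta_n$. The resolvent identity $\hat G^n(x,y)=G^n(x,y)-\lambda\theta_nG^n(x,0)\hat G^n(0,y)$ yields
$$\hat G^n(x,y)=D_n(x,y)+\hat\gamma_ne_n(x)e_n(y),\qquad\theta_n\hat G^n(x,0)=\frac{e_n(x)}\lambda\Big(1-\frac{\hat\gamma_n}{\gamma_n}\Big).$$
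With (7) and (10), we obtain for some fixed integer $J$
$$\begin{aligned}|\hat G^n-D_\infty|(x,y)&\le C|\lambda|^J\big(\omega_n(x)+n^{-1/2}\big)e^{-\kappa|x-y|},\\|\theta_n\hat G^n(x,0)-e_\infty(x)/\lambda|&\le C|\lambda|^J\big(\omega_n(0)+n^{-1/2}\big)e^{-\kappa|x|}.\end{aligned}\tag{11}$$
Now $D_\infty$ is the resolvent kernel of the killed OSBM. The function $e_\infty(x)/\lambda=\lambda^{-1}e^{-\sqrt{2\lambda}|x|/\sigma_\infty(x)}$ is the Laplace transform of $t\mapsto2\Phi\big(-|x|/(\sigma_\infty(x)\sqrt t)\big)$. Inserting (11) in (9) proves (b). ∎

We record three consequences. First, for $v\ge0$ and any starting point,
$$E\sum_{1\le k\le N}v(X^n_k)\le C\sqrt N\int v\,dm_n.\tag{12}$$

Second, let $\mathsf E^n_x$ refer to the diffusion with coefficients $(a_n,\rho_n,\theta_n)$ started at $x$, again denoted $(X,L)$. Put $\mathsf E^n_{m_n}=\int\mathsf E^n_x\,m_n(dx)$. The Markov property gives Kac's formulas
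$$\begin{aligned}\mathsf E^n_x[v(X_1)L_1]&=\int_0^1p^n_t(x,0)P^n_{1-t}v(0)\,dt,\\ \mathsf E^n_x[L_1^{\,j}]&=j!\int_{0<t_1<\dots<t_j<1}p^n_{t_1}(x,0)\prod_{i=2}^jp^n_{t_i-t_{i-1}}(0,0)\,dt,\end{aligned}\tag{13}$$
where integer superscripts on $L_1$ denote powers. Since $\int p^n_t(x,0)\,m_n(dx)=1$, and in particular $\theta_np^n_t(0,0)\le1$,
$$\sup_n\mathsf E^n_{m_n}[L_1^2+L_1^4]<\infty,\qquad\mathsf E^n_{m_n}[L_1^2]\le1/\theta_n\ \text{ if }\theta>0.\tag{14}$$

Third,
$$\|\nabla u\|_{L^2(\bar\Pi)}\le C\|u\|_{L^2(\eta)},\qquad\|\nabla u\|_{L^2(\bar\Pi)}\le C\|u'\|_2.\tag{15}$$
The first bound is immediate. The second, for locally absolutely continuous $u$, follows from $|\nabla u|^2\le|x-y|\,\big|\int_x^y|u'|^2\big|$ and Fubini.

## 4. A martingale decomposition and a limit theorem

The key identity is $(1-e^{-z})\psi(z)=1-\int_0^1e^{-tz}dt$. For $v\in L^2(m_n)$, it shows that
$$M(v):=v(X_0)-\int_0^1v(X_t)\,dt+\nabla\big(\psi(A_n)v\big)(X_0,X_1)$$
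has $\mathsf E^n_x$-mean zero for $m_n$-a.e. $x$. Since $m_n$ is invariant and $|\psi|\le1$, we also have $\mathsf E^n_{m_n}[M(v)^2]\le16\|v\|^2_{L^2(m_n)}$.

**Lemma 5.** *(a) For $v\in L^2(m_n)$ and integers $N\ge1$,*
$$E\Big(\sum_{1\le k<N}v(X^n_k)-\int_1^Nv(X^n_u)\,du\Big)^2\le C\sqrt N\,\|v\|_{L^2(m_n)}^2.$$
*(b) If $v_n\ge0$ and $v_nr_n\to V$ in $L^1(\eta)$, then in probability, locally uniformly in $t$,*
$$n^{-1/2}\sum_{1\le k<\lfloor nt\rfloor}v_n(X^n_k)\to L_t\int V\,d\eta.$$

*Proof.* (a) The difference equals the sum of the time shifts of $M(v)$ by $k=1,\dots,N-1$, minus $\nabla(\psi(A_n)v)(X^n_1,X^n_N)$. The shifts are martingale differences, because the law of $X^n_k$ is absolutely continuous with respect to $m_n$. Apply (12) to their variances and Lemma 4(a) to the boundary term.

(b) By (12) and $L^1$ approximation, we may assume $v_n=V/r_n$ with $V$ bounded and compactly supported. Then $v_n$ is bounded, both uniformly and in $L^2(m_n)$. By (a) and (2), the normalised sum equals, up to $o_P(1)$,
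$$n^{-1/2}\int_0^{nt}v_n(X^n_u)\,du=\int V(x)L^{x/\sqrt n}_t\,\eta(dx).$$
This tends to $L_t\int V\,d\eta$. Monotonicity in $t$ gives local uniformity. ∎

**Lemma 6.** *Let $f\in L^2(\Pi_n)$, with $f(0,0)=0$ if $\theta>0$, and let $F_n(x)=\mathsf E^n_xf(x,X_1)$. Suppose that $c_n\in\mathbb R$ and $T_n\in L^2(dx)$ satisfy $T_n'=c_n\delta_0-F_nm_n$. Put*
$$h_n=\psi(A_n)F_n,\qquad U_n(x)=\int_0^x\frac{T_n}{a_n}\,dz,\qquad g_n=f+\nabla(h_n+2U_n),$$
*and $\xi_n=g_n(X_0,X_1)-c_nL_1$. Then $\mathsf E^n_{m_n}[\xi_n^2]<\infty$, and $\mathsf E^n_x\xi_n=0$ for $m_n$-a.e. $x$.*

*Proof.* By Jensen's inequality, $F_n\in L^2(m_n)$. The derivative $T_n\circ s_n^{-1}$ of $U_n\circ s_n^{-1}$ therefore has locally bounded variation. The Itô–Tanaka formula and (2) give
$$2\nabla U_n(X_0,X_1)=2\int_0^1T_n(X)\,ds_n(X)+c_nL_1-\int_0^1F_n(X_t)\,dt.$$
Hence
$$\xi_n=\big[f(X_0,X_1)-F_n(X_0)\big]+M(F_n)+2\int_0^1T_n(X)\,ds_n(X).$$
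Each of the three terms is square integrable and conditionally centred. For the stochastic integral, the $\mathsf E^n_{m_n}$-mean of its bracket is $\int T_n^2/a_n\,dx<\infty$. ∎

**Proposition 7.** *In the setting of Lemma 6, put $v_n(x)=\mathsf E^n_x[\xi_n^2]$. Assume:*

- *(A1) $(c_n)$ is bounded, $(T_n)$ converges in $L^2(dx)$, and $\|h_n-h\|_{L^2(m_n)}\to0$ for some $h\in L^2(dx)$ with $h(0)=0$.*
- *(A2) $\int g_n^2\,1_{\{|g_n|>\varepsilon n^{1/4}\}}\,d\Pi_n\to0$ for every $\varepsilon>0$.*
- *(A3) $v_nr_n\to V$ in $L^1(\eta)$.*

*Then $Z^n(f,c_n)\to\sqrt KB_L$ stably, with $K=\int V\,d\eta$.*

*Proof.* All variables are functions of $X$, so we may use its augmented natural filtration.

We apply Jacod's theorem [J1, Theorem 3.2] in the following form. Let $\chi^n_k$ be square integrable martingale differences for $(\mathcal F_{k/n})$, and write $E_{k-1}=E[\,\cdot\mid\mathcal F_{(k-1)/n}]$. Then $\sum_{k\le n\cdot}\chi^n_k\to\sqrt KB_L$ stably, provided the following limits hold in probability for all $t,\varepsilon>0$:

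- (J1) $\sum_{k\le nt}E_{k-1}[(\chi^n_k)^2]\to KL_t$.
- (J2) $\sum_{k\le nt}E_{k-1}[(\chi^n_k)^2;|\chi^n_k|>\varepsilon]\to0$.
- (J3) $\sum_{k\le nt}E_{k-1}[\chi^n_k(N_{k/n}-N_{(k-1)/n})]\to0$, for $N=Y$ and for every bounded martingale $N$ orthogonal to $Y$.

Take $\chi^n_1=0$ and, for $k\ge1$,
$$\chi^n_{k+1}=n^{-1/4}\big(g_n(X^n_k,X^n_{k+1})-c_n\sqrt n\,(L_{(k+1)/n}-L_{k/n})\big).$$
These are square integrable martingale differences by Lemma 6 and (12). We will use the inequality
$$(x+y)^21_{\{|x+y|>2u\}}\le4x^21_{\{|x|>u\}}+4y^21_{\{|y|>u\}}.\tag{16}$$

*Remainders.* For $t<1/n$ we have $Z^n_t=-c_nn^{1/4}L_t$. For $j=\lfloor nt\rfloor\ge1$,
$$Z^n_t(f,c_n)-\sum_{k\le j}\chi^n_k=-n^{-1/4}\nabla(h_n+2U_n)(X^n_1,X^n_j)-c_nn^{1/4}(L_t-L_{j/n}+L_{1/n}).$$
The process $L$ is a Brownian local time composed with the Lipschitz clock $\langle Y\rangle$. It is therefore locally $\frac13$-Hölder, and the local time terms vanish locally uniformly.

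By (12), (16) and (A1),
$$P\Big(\max_{1\le k\le nt}|h_n(X^n_k)|>\varepsilon n^{1/4}\Big)\le C\varepsilon^{-2}\int h_n^2\,1_{\{|h_n|>\varepsilon n^{1/4}\}}\,dm_n\to0.$$
For all $R,J>0$, Cauchy–Schwarz gives
$$n^{-1/4}\sup_{|x|\le R\sqrt n}|U_n(x)|\le\Lambda\big(n^{-1/4}\sqrt J\,\|T_n\|_2+\sqrt R\,\|T_n1_{\{|z|>J\}}\|_2\big).$$
Let $n\to\infty$ and then $J\to\infty$. Since $X$ has locally bounded paths, the $U_n$ terms also vanish locally uniformly.

*(J1) and (J2).* Lemma 5(b) and (A3) give (J1). By (12), the mean of the sum in (J2) is at most $C\,\mathsf E^n_{m_n}[\xi_n^2;|\xi_n|>\varepsilon n^{1/4}]$. This tends to $0$ by (16), (A2) and (14).

*(J3) for $N=Y$.* Put $d_n(x)=\mathsf E^n_x[(s_n(X_1)-s_n(x))^2]$. By (2), $d_n\le\Lambda^2$. By Lemma 4(b),
$$\int_{|x|\le J}d_n\,dm_n\le\Lambda^2\int_{|x|\le J}(y-x)^2\,d\Pi_n\le C_J.$$
The sum in (J3) is bounded in absolute value by $n^{-3/4}\sum_{1\le k\le nt}(v_nd_n)^{1/2}(X^n_k)$. Use (12) and Cauchy–Schwarz. The terms with $|X^n_k|\le J$ have total mean at most $C\sqrt{C_J}\,n^{-1/4}$. The sum of the other terms has second moment at most $C\int_{|x|>J}v_n\,dm_n$. By (A3), this vanishes as $n\to\infty$ and then $J\to\infty$.

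*(J3) for orthogonal $N$.* We show that $N$ is constant. We may assume $N_0=0$ and $|N|\le\frac12$. Under the equivalent probability $Q=(1+N_\infty)P$, the process $Y$ is still a continuous local martingale, and $t=\int L^x_t\,m(dx)$ still holds. So under $Q$, $Y$ is obtained from its Dambis–Dubins–Schwarz Brownian motion by the time change of Section 2. Hence $Y$ has the same law under $Q$ as under $P$. This forces $N_\infty=0$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Step 1: convergence of $F_n$, $c_n$ and $T_n$.** Put $\bar F(x)=\int|f(x,y)|e^{-\kappa|x-y|}\eta(dy)$. By (K), $\bar F\in L^2(\eta)$ and $\int(1+|x|)^{1/2}\bar F\,d\eta<\infty$.

Lemma 4(b) gives $r_n|F_n|\le C\bar F$, $F_n\to F$ Lebesgue-a.e., and $c_n\to c$. If $\theta>0$, then also $\theta_nF_n(0)^2\le C\bar F(0)^2/\theta_n\to0$.

Write $u_n\rightsquigarrow u$ if $u\in L^2(dx)$ and $\|u_n-u\|_{L^2(m_n)}\to0$, where $u(0)$ is set to $0$. By dominated convergence, $F_n\rightsquigarrow F$.

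Define $T_n$ as in (4), with $F_n\,dm_n$ in place of $F\,d\mu$. Its jump at $0$ is $c_n-\theta_nF_n(0)$, so $T_n'=c_n\delta_0-F_nm_n$. Moreover $T_n\to T$ pointwise, and $|T_n(x)|\le C\int_{|z|>|x|}\bar F\,dz$. By Minkowski's integral inequality, this bound has $L^2$ norm at most $C\int|z|^{1/2}\bar F\,dz<\infty$. Hence $T_n\to T$ in $L^2$.

**Step 2: convergence of $h_n$.** Fix a large real $\lambda$. Put $\mathcal R_n=(\lambda+A_n)^{-1}$ and $\mathcal R=(\lambda+A)^{-1}$. We claim that $u_n\rightsquigarrow u$ implies $\mathcal R_nu_n\rightsquigarrow\mathcal Ru$.

The operator norms are at most $1/\lambda$, so it suffices to treat $u_n=u\in C_c(\mathbb R\setminus\{0\})$. By (7), (10) and (11), $\mathcal R_nu\to\mathcal Ru$ pointwise, with a bound $Ce^{-|x|}$. If $\theta>0$, then also $|\mathcal R_nu(0)|\le C/\theta_n$. This proves the claim.

The claim extends to polynomials in the resolvents. The function $z\mapsto\psi(1/z-\lambda)$ is continuous on $[0,1/\lambda]$. Uniform polynomial approximation and the spectral theorem therefore give $h_n\rightsquigarrow h$. So (A1) holds.

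**Step 3: the variance.** We have $h_n\to h$ in $L^2(\eta)$ and $U_n'\to U'$ in $L^2(dx)$. By (15), $g_n\to g$ in $L^2(\bar\Pi)$. Since $\Pi_n\le C\bar\Pi$, (A2) follows.

Also $g_n\sqrt{q_n}\to g\sqrt q$ in $L^2(\eta\otimes\eta)$, and $g_n(0,0)=0$ if $\theta>0$. Hence
$$r_n(x)\,\mathsf E^n_x[g_n(x,X_1)^2]\to\int g(x,y)^2q(x,y)\,\eta(dy)\quad\text{in }L^1(\eta).$$

If $\theta>0$, the terms of $v_n$ that involve $L_1$ tend to $0$ in $L^1(m_n)$, by (14) and Cauchy–Schwarz. This gives (A3) with $K=\int g^2d\Pi$.

If $\theta=0$, then by (13),
$$\rho_n(x)\,\mathsf E^n_x[g_n(x,X_1)L_1]=\int g_n(x,y)k_n(x,y)\,dy,$$
where $k_n(x,y)=\rho_n(x)\rho_n(y)\int_0^1p^n_t(x,0)p^n_{1-t}(0,y)\,dt$. By Lemma 4(a) and (13),
$$k_n\le Ce^{-\kappa(|x|+|y|)},\qquad\mathsf E^n_x[L_1^2]\le Ce^{-\kappa|x|}.$$
By Lemma 4(c), both quantities converge a.e. to their OSBM counterparts. Moreover
$$\iint|g_n-g|\,e^{-\kappa(|x|+|y|)}dx\,dy\le C\|g_n-g\|_{L^2(\bar\Pi)}\to0.$$
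Dominated convergence now gives (A3), with $K$ as in (5). Proposition 7 proves (i).

**Step 4: the bias.** Under (6), the left side of (6) equals $\epsilon(x)|x|^{1/2}$ for $x\ne0$, where $\epsilon$ is bounded and tends to $0$ at $0$. Thus
$$n^{1/4}\omega_n(x)=\sup_{z\neq0}\epsilon(z/\sqrt n)\,|z|^{1/2}e^{-|z-x|}.$$
This tends to $0$ pointwise and is at most $C(1+|x|)^{1/2}$. By Lemma 4(b), (K) and dominated convergence,
$$n^{1/4}|c_n-c|\le C\int\big(n^{1/4}\omega_n(x)+n^{-1/4}\big)|f|\,d\bar\Pi\to0.$$

If the bounds in (H) are only local, replace $a,\rho$ by $a_\infty,\rho_\infty$ outside $[-R,R]$, and build both processes from the same Brownian motion. They agree until $X$ leaves $(-R,R)$. The constants $c$ and $K$ do not depend on $R$, and the exit time tends to infinity with $R$. This proves (ii). ∎

**Proof of Corollary 3.** By the same localisation we may assume (H). Lemma 5(a) with $v=1_{\{0\}}$, together with (2), gives
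$$n^{-1}\sum_k1_{\{X_{k/n}=0\}}=\theta L_t+O_P(n^{-1/2}).$$
Hence $n^{1/4}(\hat\theta_n-\theta)=-\theta Z^n_t(f,c)/(cL_t)+o_P(1)$ on $\{L_t>0\}$. Apply Theorem 2(ii). ∎

## 6. Proof of Theorem 1

For OSBM, $m_n=\mu$, $A_n=A$ and $\Pi_n=\Pi$. If $(f,c)$ is admissible, nothing in Lemma 6 depends on $n$, so (A1)–(A3) hold. Thus **admissibility implies (b)**.

For $x_0=0$, the process $X^n$ has the law of $X$, and $L_1>0$ a.s. We use three consequences of the explicit OSBM density [M, Section 2.1]:

- $p_t>0$ everywhere.
- $p_1$ is bounded below on $\{|x-y|\le1\}$.
- $p_t(0,y)$ is a constant multiple of $t^{-1/2}\exp\big(-y^2/(2t\sigma_\infty(y)^2)\big)$.

**Lemma 8.** *If $w$ is negligible, then $n^{-1/4}\max_{1\le k\le nt}|w(X^n_k)|\to0$ in probability, for all $x_0$ and $t$. Conversely, this convergence for $x_0=0$ and $t=1$ implies that $w$ is negligible.*

*Proof.* If $w$ is negligible, the set $\{|x|\le R\sqrt n:\ w^2>\varepsilon\sqrt n\}$ has measure $o(n^{-1/2})$. By (12), it is visited at some time $1\le k\le nt$ with probability tending to $0$. Let $R\to\infty$.

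If $w$ is not negligible, there are $\varepsilon,\delta>0$ and arbitrarily large $u$ such that $\{|x|\le u:\ w^2>\varepsilon u\}$ contains a set $D$ of measure $\delta/u$. Put $n=\lceil u^2\rceil$ and $S=\sum_{n/2\le k\le n}1_D(X^n_k)$. The formula for $p_k(0,\cdot)$ gives $ES\ge\delta/C$. The Markov property and (12) give $ES^2\le C(\delta+\delta^2)$. So $P(S>0)\ge(ES)^2/ES^2$ is bounded below, and the convergence fails. ∎

Since $\nabla w$ telescopes, this proves (c)⇒(b). The implications (b)⇒(a)⇒(e) are clear. The converse directions rest on the next lemma.

**Lemma 9.** *For any Borel $f$, condition (e) implies $f=f_0+\nabla w$ a.e., with $(f_0,c)$ admissible and $w$ Borel.*

*Proof.* The pair $(c\,1_{[0,1]}(x)/\rho_+,\,c)$ is admissible. Subtracting it, we may assume $c=0$. Put
$$\zeta_k=f(X_{2k},X_{2k+1})+f(X_{2k+1},X_{2k+2}),$$
the contribution of the $k$-th block of two steps. By (e) and scaling,
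$$n^{-1/4}\max_{N\le n}\Big|\sum_{k<N}\zeta_k\Big|\quad\text{is bounded in }\mathsf P_0\text{-probability.}\tag{17}$$
By Lemma 5(b) and scaling, the chain $(X_{2k})$ visits each set of positive measure infinitely often, $\mathsf P_0$-a.s. Since $p_2>0$, the same holds from every starting point. So the chain is Harris recurrent, with invariant measure $\mu$.

*Step 1: regeneration across a bounded block.* Let $I=[0,1]$. For large $R$, the sets
$$I_1=\{x\in I:\operatorname{Leb}\{y\in I:|f(x,y)|\le R\}\ge\tfrac34\},$$
$$I_2=\{z\in I:\operatorname{Leb}\{y\in I:|f(y,z)|\le R\}\ge\tfrac34\}$$
have positive measure. Let $\nu$ be the uniform law on $I_2$. For $x\in I_1$ and $z\in I_2$, both inequalities on $f$ hold on a set of $y$ of measure at least $\frac12$. Hence, with $\alpha=\delta1_{I_1}$ and $\delta>0$ small,
$$\mathsf P_x(X_2\in dz,\ |\zeta_0|\le2R)\ge\alpha(x)\nu(dz).$$
Let $\phi(x,z)\le1$ be the density of the right side with respect to the left side. Given the chain, mark the blocks independently, block $k$ with probability $\phi(X_{2k},X_{2k+2})1_{\{|\zeta_k|\le2R\}}$.

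Let $\mathcal G_k$ be generated by $X_0,\dots,X_{2k}$ and the marks of the blocks before $k$. Given $\mathcal G_k$, block $k$ is marked with probability $\alpha(X_{2k})$. Given also that it is marked, $X_{2k+2}$ has law $\nu$.

Let $\tau_1<\tau_2<\cdots$ be the indices $k$ such that block $k-1$ is marked, and put $\tau=\tau_1$. They are finite by recurrence. The standard formula for the invariant measure of a split chain [N, Chapter 5] reads
$$\sum_{k\ge0}\mathsf P_\nu(X_{2k}\in\cdot\,,\ k<\tau)=\mu(\cdot)\Big/\int\alpha\,d\mu.\tag{18}$$

*Step 2: the cycle sum is centred and square integrable.* The number of marks among the first $n$ blocks differs from $\sum_{k<n}\alpha(X_{2k})$ by a martingale with variance $O(\sqrt n)$. By Lemma 5(b), this number divided by $\sqrt n$ converges in law to a positive multiple of $L_1$. So $\tau_j/j^2$ is bounded in probability. By (17), so is
$$j^{-1/2}\sum_{\tau_1\le k<\tau_{j+1}}\zeta_k.$$

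The sums $S_i=\sum_{\tau_i\le k<\tau_{i+1}-1}\zeta_k$ are i.i.d. The omitted terms $\zeta_{\tau_{i+1}-1}$ are bounded, identically distributed and $1$-dependent. Let $\bar\zeta$ be their mean. It follows that $j^{-1/2}\sum_{i\le j}(S_i+\bar\zeta)$ is bounded in probability.

For i.i.d. real variables, this forces mean zero and finite variance, by the converse central limit theorem [LT, Section 10.1]. Therefore $\Xi=\sum_{k<\tau}\zeta_k$ is centred and square integrable under $\mathsf P_\nu$.

*Step 3: the coboundary.* By the Markov property and (18), $u(x)=\mathsf E_x\Xi$ exists for a.e. $x$. Set $u=0$ elsewhere. Then $\int u\,d\nu=0$ and $\int u^2d\nu<\infty$. The $L^2$-bounded martingale $\mathsf E_\nu[\Xi\mid\mathcal G_k]$ has increments
$$1_{\{k<\tau\}}\big(\zeta_k+u(X_{2k+2})1_{\{k\text{ unmarked}\}}-u(X_{2k})\big).$$
Sum their second moments and use (18). This shows that
$$\zeta_0+u(X_2)1_{\{0\text{ unmarked}\}}-u(X_0)$$
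lies in $L^2(\mathsf P_\mu)$, and it is centred given $X_0$. The variable $u(X_2)1_{\{0\text{ marked}\}}$ has the same two properties, by the facts on $u$ above and $\int\alpha\,d\mu<\infty$. Adding them, with $\tilde f=f+\nabla u$, we find that
$$\tilde f(X_0,X_1)+\tilde f(X_1,X_2)$$
lies in $L^2(\mathsf P_\mu)$ and is centred given $X_0$.

By Fubini, $\tilde F(y)=\int\tilde f(y,z)P_1(y,dz)$ exists a.e. Conditioning on $(X_0,X_1)$ shows that $\tilde f(x,y)+\tilde F(y)$ is in $L^2(\Pi)$ and is centred given $x$. Subtracting this conditional expectation and using invariance of $\mu$ shows the same for $\tilde f(x,y)-\tilde F(x)$.

Their average $f_0=f+\nabla(u+\tilde F/2)$ is therefore in $L^2(\Pi)$ and centred given $x$. So $(f_0,0)$ is admissible, with $T=0$. ∎

**Proof of (a)⇒(c).** Take $f_0$ and $w$ from Lemma 9, and put $\Delta^n_t=n^{-1/4}w(X^n_{\lfloor nt\rfloor\vee1})$. The law of $X^n_1$ does not depend on $n$, so
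$$\Delta^n=Z^n(f,c)-Z^n(f_0,c)+o_P(1),$$
uniformly in time. Choose a bounded set $D$ of positive measure on which $w$ is bounded. By Lemma 5(b),
$$O^n_t:=n^{-1/2}\sum_{1\le k\le nt}1_D(X^n_k)\to\mu(D)L_t.$$

Both $Z^n(f,c)$ and $Z^n(f_0,c)$ satisfy (1). Hence $(\Delta^n,O^n)$ is tight. In every subsequential limit $(\Delta,\mu(D)L)$, the process $\Delta$ is continuous, starts at $0$, and is constant on each interval where $L$ is constant. Also
$$\int_0^t|\Delta^n|\,dO^n\le Cn^{-1/4}O^n_t\to0,$$
so $\int|\Delta|\,dL=0$. Thus $\Delta$ vanishes on the support of $dL$, and hence everywhere. By Lemma 8, $w$ is negligible.

**Proof of (e)⇒(d) for the special classes.** Write $f=f_0+\nabla w$ as in Lemma 9. Since $\Pi$ is symmetric, $f(x,y)+f(y,x)\in L^2(\Pi)$. If $f$ is nonnegative or symmetric, this gives $f\in L^2(\Pi)$.

If $f(x,y)=v(x)$ or $f(x,y)=v(y)$, use
$$2v(x)=[v(x)+v(y)]+[v(x)+v(z)]-[v(y)+v(z)].$$
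Square, integrate over $[j,j+1]^3$, and sum over $j\in\mathbb Z$. The lower bound on $p_1$ again gives $f\in L^2(\Pi)$.

So in all four cases $\nabla w\in L^2(\Pi)$. Put $F_w(x)=\int\nabla w(x,y)P_1(x,dy)$. For $\varphi\in C_c^\infty$, symmetry of $\Pi$ and (15) give
$$\Big|\int F_w\varphi\,d\mu\Big|=\frac12\Big|\int\nabla w\,\nabla\varphi\,d\Pi\Big|\le C\|\varphi'\|_2.$$
By the Riesz theorem, there is $T\in L^2$ with $T'=-F_w\mu$. Hence $(\nabla w,0)$ is admissible, and so is $(f,c)$. This completes the proof of Theorem 1. ∎
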